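\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wo}{\mathbin{\widehat{\otimes}}}
\newcommand{\ch}{\operatorname{ch}}
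\newcommand{\Td}{\operatorname{Td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trs}{\operatorname{Tr_s}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Equivariant RRG and cyclic tensor powers]{Cyclic tensor powers and equivariant Riemann-Roch-Grothendieck in Bott-Chern cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's Riemann-Roch-Grothendieck theorem in Bott-Chern cohomology, for coherent sheaves on compact complex manifolds with an action of a finite group. The case of the trivial group, due to Bismut, Shen and Wei, is proved along the way. The hypoelliptic Laplacian is replaced by two algebraic properties of the ordinary heat coefficients, combined with Nori's cyclic permutation argument.
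\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Consider a finite group $G$, an element $g\in G$, and a compact complex $G$-manifold $X$. We write $X_g$ for the fixed point set of $g$, and $K(X,G)$ for the Grothendieck ring of $G$-equivariant coherent sheaves. Put
\[
H(X)=\bigoplus_r H^{r,r}_{\mathrm{BC}}(X,\C).
\]
All characteristic classes are taken in this Bott-Chern cohomology ring. An equivariant holomorphic map $f:X\to Y$ of compact complex $G$-manifolds has a derived pullback $f^!$ and a derived direct image $f_!$ in $K$-theory. Its restriction $X_g\to Y_g$ gives maps $f^*$ and $f_*$ between $H(X_g)$ and $H(Y_g)$.

We give a new proof of the main theorem of Xu \cite[Theorem 1.1]{Xu}.

\begin{thm}\label{Main}
There are maps $\ch_g:K(X,G)\to H(X_g)$ with the following properties.
\begin{enumerate}
\item The map $\ch_g$ is the restriction to $K(X_g,\langle g\rangle)$ followed by the map $\ch_g$ of $X_g$.
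\item On equivariant holomorphic vector bundles, $\ch_g$ is the equivariant Chern character of Chern-Weil theory.
\item The map $\ch_g$ is a morphism of rings.
\item For every equivariant holomorphic map $f:X\to Y$, we have $\ch_g f^!=f^*\ch_g$.
\item For every such $f$ and every $\xi\in K(X,G)$,
\[
\Td_g(TY)\ch_g(f_!\xi)=f_*\big[\Td_g(TX)\ch_g(\xi)\big]\quad\text{in }H(Y_g).
\]
\end{enumerate}
\end{thm}

The maps $\ch_g$ defined below are the same as those of \cite{Xu}, by \eqref{chform}.

\subsection{Earlier work}
Suppose first that $G$ is trivial. The formula in Hodge cohomology is due to O'Brian, Toledo and Tong \cite{OTT}; see \cite{CS} for a recent proof. It does not imply the formula in Bott-Chern cohomology. For projective morphisms, the formula was proved in Deligne cohomology by Grivaux \cite{Gr} and in Bott-Chern cohomology by Wu \cite{Wu}. Bismut \cite{B13} treated submersions, for vector bundles with locally free direct images. The general case is due to Bismut, Shen and Wei \cite{BSW}, who built on work of Block \cite{Bl} and Qiang \cite{Qi}.

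For nontrivial groups, orbifold embeddings are treated in \cite{MTTW}. Xu \cite{Xu} obtained Theorem \ref{Main} by making the proof of \cite{BSW} equivariant.

The hard case is that of a projection $X\times S\to S$. If the Hermitian form $\omega^X$ is not $\db\partial$-closed, the rescaling used in local index theory diverges; see \cite{B89,B13}. For this reason the proofs in \cite{B13,BSW,Xu} deform the elliptic superconnection into a hypoelliptic one on the total space of $TX$, and then deform it a second time. They depend on the uniform heat kernel estimates developed in \cite{BL,B13,BSW}.

Our proof uses the elliptic superconnection only. It needs no hypoelliptic operator, rescaled heat kernel, Mehler formula, spectral truncation or equivariant equivalence of categories, and it assumes no index theorem. From \cite{BSW} we take only the finite-dimensional construction of the nonequivariant Chern character. No result of \cite{Xu} is used.

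\subsection{The Riemann-Roch-Grothendieck theorem}
We define $\ch_g$ by restricting to $X_g$ and decomposing into eigensheaves. Properties (1)--(4) are then formal. The graph of $f$ reduces (5) to a projection $p:X\times S\to S$, with $G$ acting trivially on $S$. Put $\Phi=\ch_g\circ p_!$ and $n=\dim X$. The component $\Phi^{(r)}$ of type $(r,r)$ is represented by one coefficient in the small time expansion of a heat supertrace. We never compute this coefficient in full.

\textbf{Step 1}: The coefficient is a polynomial of bounded degree in the superconnection. It follows that $\Phi$ kills every long enough product of classes whose equivariant rank is zero. A geometric series then localizes $\Phi$ on $X_g$. This reduces the theorem to the trivial group.

\textbf{Step 2}: For the trivial group, we apply Step 1 to the cyclic permutation of $X^k$. This gives
\[
\Phi(\E)^{(r)}=k^{-r}\,\Phi(\theta_k^{-1}\psi^k\E)^{(r)},
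\]
where $\psi^k$ is the Adams operation and $\theta_k$ is Bott's class. The Todd class comes from $\theta_k$, through an identity of power series.

\textbf{Step 3}: We let $k\to\infty$. Only the term $(-\cV)^m/m!$ of the $m$-th heat coefficient survives, where $\cV$ is the potential and $m=n+r$. The form $\db\partial\omega^X$ does occur in $\cV$, but it contributes to a lower order in $k$.

Several of the ideas are borrowed. The localization formula is modelled on Atiyah-Segal \cite{AS}, and Liu and Ma \cite{LM} used a nilpotence property to invert the Euler class in differential $K$-theory. The description of $\psi^k$ by cyclic permutations is due to Atiyah \cite{At}. Step 2 is the argument found by Nori \cite{No} in algebraic geometry and extended by K\"ock \cite{Ko}. The passage from $\theta_k$ to the Todd class is classical \cite[Chapter III]{FL}. The filtration in Step 3 combines Getzler's filtration \cite[Chapter 4]{BGV} with that of the noncommutative Weil algebra \cite{AM}. Our contribution consists of Theorems \ref{Nil} and \ref{Lead}, which make Nori's argument work in Bott-Chern cohomology on an arbitrary compact complex manifold.

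\subsection{The organization of the article}
Section \ref{SecPre} states the results that we quote. Section \ref{SecCh} constructs $\ch_g$ and reduces Theorem \ref{Main} to projections. Section \ref{SecEll} expresses $\Phi$ by a heat supertrace. Steps 1 and 3 occupy Sections \ref{SecLoc} and \ref{SecLead}. Section \ref{SecRRG} carries out Step 2 and finishes the proof.

\section{Preliminaries}\label{SecPre}
This section collects known facts. Section \ref{Conv} fixes conventions, Section \ref{Super} recalls the nonequivariant Chern character, and Section \ref{Heat} recalls the structure of the heat coefficients.

\subsection{Conventions}\label{Conv}
Manifolds are compact, and may have components of different dimensions. All $K$-groups are tensored with $\C$. We use freely Grauert's coherence theorem, the functoriality of $f^!$ and $f_!$, and the projection formula. Pullbacks from a factor of a product are often left implicit. Brackets are supercommutators, and tensor products obey the sign rule. For a vector bundle $V$, put $\lambda_{-1}V=\sum_j(-1)^j[\Lambda^jV]$.

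The component of type $(r,r)$ of a form or class $\alpha$ is $\alpha^{(r)}$. The Bott-Chern class of a closed form is $\{\alpha\}$. This class is continuous under convergence of currents \cite[Section 2.2]{BSW}. We may therefore take classes of limits, and of coefficients of asymptotic expansions.

\subsection{Antiholomorphic superconnections}\label{Super}
\begin{defn}
A \emph{$G$-superconnection} on $X$ is a pair $\E=(D,A'')$. Here $D$ is a smooth $\Z$-graded $G$-vector bundle of finite rank, and $A''$ is an invariant operator of total degree $1$ on $\Omega^{0,\bullet}(X,D)$ which satisfies the Leibniz rule for $\db$ and $A''^2=0$.
\end{defn}

We regard $\E$ as a complex of fine sheaves of $\OO_X$-modules. Pullbacks and tensor products are formed as for connections. Write
\[
A''=v_0+\nabla''+v_2+v_3+\cdots,\qquad v_j\in\Omega^{0,j}(X,\End^{1-j}D).
\]
Choose an invariant Hermitian metric for which the $D^j$ are orthogonal, and let $\nabla^D=\nabla''+\nabla'$ be the corresponding unitary connection. Let $*$ be the antilinear involution of $\Lambda(T^*_\C X)\wo\End D$ which reverses products, is the adjoint on $\End D$, and sends a $1$-form $e$ to $-\overline e$. Put
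\[
A'=v_0^*+\nabla'+v_2^*+v_3^*+\cdots,\qquad A=A''+A'.
\]
Then $A'^2=0$ and $A^2=[A'',A']$.

\begin{thm}[{\cite[Sections 5.3, 6.6, 6.7 and 8]{BSW}}]\label{Quote}
Let $G$ be trivial.
\begin{enumerate}
\item The cohomology sheaves $\HH^j\E$ are coherent. Pullbacks and tensor products of superconnections are canonically isomorphic to the derived ones.
\item Put $[\E]=\sum_j(-1)^j[\HH^j\E]$. There are ring morphisms $\ch:K(X)\to H(X)$, compatible with pullbacks, such that for every $\E$ and every metric,
\[
\ch[\E]^{(r)}=(2i\pi)^{-r}\big\{\Trs[e^{-A^2}]^{(r)}\big\}.
\]
\end{enumerate}
\end{thm}

The isomorphisms in (1) are canonical, so they commute with automorphisms. Hence, for any $G$, the class $[\E]\in K(X,G)$ is compatible with pullbacks and tensor products.

The next statement is contained in \cite[Section 9]{BSW}. We recall its standard proof, which is short.

\begin{prop}\label{Emb}
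Let $\iota:Z\to M$ be a closed submanifold with normal bundle $N$, and let $V$ be a holomorphic vector bundle on $Z$. Then $\ch(\iota_!V)=\iota_*[\Td(N)^{-1}\ch V]$.
\end{prop}
\begin{proof}
We may assume that $Z$ is connected, of codimension $d>0$. Let $B$ be the blow-up of $M\times\PP^1$ along $Z\times\{\infty\}$. Its fibre over $0$ is $M$. Its fibre over $\infty$ is the sum of $P=\PP(N\oplus\C)$ and of the blow-up $\widetilde M$ of $M$ along $Z$. The submanifold $Z\times\PP^1$ of $B$ misses $\widetilde M$. It cuts $M$ transversally along $Z$, and $P$ transversally along the zero section $s:Z\to P$.

Pull $V$ back to $Z\times\PP^1$, push it forward to $B$, and let $\alpha$ be the Chern character of the result. The restrictions of $\alpha$ to $M$, $P$, $\widetilde M$ are $\ch(\iota_!V)$, $\ch(s_!V)$, $0$. The Poincar\'e-Lelong formula gives $\{\delta_M\}=\{\delta_P\}+\{\delta_{\widetilde M}\}$. Multiplying by $\alpha$ and pushing forward to $M$, we get $\ch(\iota_!V)=\iota_*\pi_*\ch(s_!V)$, where $\pi:P\to Z$ is the projection.

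Now $s(Z)$ is the transverse zero set of a section of the tautological quotient bundle $Q$, and $s^*Q=N$. The Koszul resolution gives $\ch(s_!V)=\pi^*\ch(V)\Td(Q)^{-1}c_d(Q)$. Finally $c_d(Q)=\{\delta_{s(Z)}\}$, by the Poincar\'e-Lelong formula for transverse sections \cite[Section 3]{BGS}.
\end{proof}

\subsection{Heat coefficients}\label{Heat}
Let $X$ be a Riemannian manifold of dimension $2n$, with local orthonormal frame $(e_a)$. On a $\Z_2$-graded vector bundle, consider
\[
\mathcal L=-\sum_a\widetilde\nabla_a^2+\cV,
\]
where the first term is the Bochner Laplacian of an even connection $\widetilde\nabla$ and $\cV$ is an even endomorphism. No self-adjointness is assumed. As $t\to0$, the kernel of $e^{-t\mathcal L}$ is $O(t^\infty)$ away from the diagonal. Near the diagonal it has an expansion
\[
(4\pi t)^{-n}e^{-d(x,y)^2/4t}\sum_{m\ge0}t^m\Theta_m(x,y),
\]
which is uniform in smooth compact families. The $\Theta_m$ are determined by transport equations along geodesics \cite[Theorems 2.26 and 2.30]{BGV}. We use two standard consequences; see \cite[Sections 1.8 and 4.1]{Gi} and \cite[Chapter 6]{BGV}.

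\begin{enumerate}
\item[(H1)] Let $g$ be an isometry of finite order which acts on the bundle. Then $\Trs[ge^{-t\mathcal L}]$ has an asymptotic expansion in which the coefficient of $t^r$ is $\int_{X_g}\Trs[g\Pi_x]\,dx$. Take normal coordinates at $x$ and a trivialization in which $g$ is constant. Then $\Pi_x$ is a noncommutative polynomial in the derivatives at $x$ of the matrix-valued coefficients of $\mathcal L$. This polynomial does not depend on the bundle, and its degree is bounded in terms of $n$ and $r$.
\item[(H2)] The coefficient $\Theta_m(x,x)$ is a noncommutative polynomial, independent of the bundle, in the covariant derivatives of $\cV$, of the curvature of $\widetilde\nabla$, and of the Riemann curvature. It is homogeneous of order $2m$, if a $j$-th covariant derivative ($j\geq0$) has order $j+2$. The coefficient of $\cV^m$ is $(-1)^m/m!$.
\end{enumerate}

Both come from solving the transport equations in Taylor series. For (H1), one then applies Laplace's method in the directions normal to $X_g$. For (H2), one works in the radial gauge, and reads the last coefficient from a constant potential on a flat torus.

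\section{The equivariant Chern character}\label{SecCh}
This section contains the formal part of the proof. In Section \ref{DefCh}, we define $\ch_g$. In Section \ref{Subm}, we evaluate it on an invariant submanifold. In Section \ref{Red}, we state the theorem for projections and deduce Theorem \ref{Main} from it.

Restriction from $G$ to $\langle g\rangle$ commutes with products, pullbacks and direct images. So we assume from now on that $G=\langle g\rangle$.

\subsection{The construction}\label{DefCh}
If $G$ acts trivially on a manifold $Z$, an equivariant sheaf $\F$ is the direct sum of the eigensheaves $\F_\zeta$ of $g$. The map
\[
\tr_g:K(Z,G)\to K(Z),\qquad [\F]\mapsto\sum_\zeta\zeta\,[\F_\zeta],
\]
is a ring morphism. It commutes with pullbacks and direct images between manifolds with trivial action.

\begin{defn}
Let $i:X_g\to X$ be the inclusion. For $\xi\in K(X,G)$, put
\[
\ch_g(\xi)=\ch(\tr_g i^!\xi),\qquad \rk_g(\xi)=\ch_g(\xi)^{(0)}.
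\]
\end{defn}

Properties (1)--(4) of Theorem \ref{Main} follow at once from Theorem \ref{Quote}. On $X_g$, a $G$-superconnection splits orthogonally according to the eigenvalues of $g$. Therefore
\begin{equation}\label{chform}
\ch_g[\E]^{(r)}=(2i\pi)^{-r}\big\{\Trs[ge^{-A^2}|_{X_g}]^{(r)}\big\},\qquad \rk_g[\E]=\Trs[g|_D].
\end{equation}

Let $V$ be an equivariant holomorphic vector bundle. Write $V|_{X_g}=V_1\oplus\widetilde V$, where $V_1$ is the fixed part and $\widetilde V$ is the sum of the other eigenbundles. The usual definition of the equivariant Todd class reads
\begin{equation}\label{Todd}
\Td_g(V)=\Td(V_1)\,\ch_g(\lambda_{-1}\widetilde V^*)^{-1}.
\end{equation}

\subsection{Invariant submanifolds}\label{Subm}
\begin{prop}\label{Excess}
Let $Z$ be an invariant closed submanifold of a $G$-manifold $M$, with normal bundle $N$. Let $i:M_g\to M$ and $\iota:Z_g\to M_g$ be the inclusions. Then
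\[
i^![\OO_Z]=\iota_!(\lambda_{-1}\widetilde N^*),\qquad \ch_g[\OO_Z]=\iota_*\big[\Td_g(N)^{-1}\big].
\]
\end{prop}
\begin{proof}
Near a point of $Z_g$, choose eigenfunctions of $g$ which vanish on $Z$ and whose differentials form a basis of the conormal space. Complete them to a coordinate system made of eigenfunctions. Then $M_g$ is the zero set of the coordinates whose eigenvalue is not $1$.

Restrict the Koszul resolution of $\OO_Z$ to $M_g$. The result is the Koszul resolution of $\OO_{Z_g}$, tensored with an exterior algebra with zero differential. The generators of this algebra are the coordinates that vanish on both $Z$ and $M_g$. So, for the sheaves $\Tor_j=\Tor_j^{\OO_M}(\OO_Z,\OO_{M_g})$, the map
\[
\Tor_1=(\mathcal I_Z\cap\mathcal I_{M_g})/\mathcal I_Z\mathcal I_{M_g}\to\widetilde N^*,\qquad h\mapsto dh,
\]
and the products $\Lambda^j_{\OO_{Z_g}}\Tor_1\to\Tor_j$ are isomorphisms. These maps are intrinsic, hence global and equivariant. This proves the first identity. The normal bundle of $\iota$ is $N_1$, so the second follows from Proposition \ref{Emb} and \eqref{Todd}.
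\end{proof}

\subsection{The reduction to projections}\label{Red}
\begin{thm}\label{Proj}
Let $G$ act trivially on $S$, and let $p:X\times S\to S$ be the projection. For $\xi\in K(X\times S,G)$,
\[
\ch_g(p_!\xi)=p_*\big[\Td_g(TX)\ch_g(\xi)\big]\quad\text{in }H(S).
\]
\end{thm}
The proof occupies Sections \ref{SecEll}--\ref{SecRRG}.

\begin{proof}[Proof of Theorem \ref{Main}, given Theorem \ref{Proj}]
Only (5) remains. Consider the projections $p:X\times Y\to Y$ and $p':X\times Y_g\to Y_g$, and the inclusions $j:Y_g\to Y$ and $j'=\mathrm{id}\times j$. Since $p$ is flat, the projection formula gives canonical isomorphisms
\[
j_*Lj^*Rp_*\F\simeq Rp_*(\F\otimes^L\OO_{X\times Y_g})\simeq j_*Rp'_*Lj'^*\F.
\]
As $j_*$ is exact and fully faithful on sheaves, we get $j^!p_!=p'_!j'^!$. By property (1), the formula of Theorem \ref{Proj} for $p'$ implies the same formula for $p$.

Let $Z\subset X\times Y$ be the graph of $f$. Its normal bundle is $f^*TY$, and $f_!\xi=p_!(\xi\cdot[\OO_Z])$. By Proposition \ref{Excess},
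\begin{align*}
\ch_g(f_!\xi)&=p_*\big[\Td_g(TX)\ch_g(\xi)\ch_g[\OO_Z]\big]\\
&=f_*\big[\Td_g(TX)\ch_g(\xi)\,f^*\Td_g(TY)^{-1}\big].
\end{align*}
Multiplication by $\Td_g(TY)$ gives (5).
\end{proof}

\section{Equivariant superconnections and elliptic superconnection forms}\label{SecEll}
This section represents $\ch_g\circ p_!$ by a heat supertrace. In Section \ref{Ext}, we show that $G$-superconnections span $K(X,G)$. In Section \ref{Direct}, we treat their direct images. The arguments are shortened versions of those of Illusie \cite{Il}, Block \cite{Bl}, \cite[Section 9.5]{BGV} and \cite[Sections 6 and 11]{BSW}. The equivariant statements also appear in \cite{Xu}.

\subsection{The existence of superconnections}\label{Ext}
Let $\NN$ be a bounded graded equivariant sheaf of $C^\infty_X$-modules. Let $B$ be an invariant operator of degree $1$ on $\Omega^{0,\bullet}\wo\NN$ which satisfies the Leibniz rule and $B^2=0$. Denote by $B_0$ its component of form degree $0$.

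\begin{prop}\label{Transfer}
Let $P$ be a graded $G$-vector bundle of finite rank. Suppose that $B_0$ extends to an invariant $C^\infty_X$-linear differential $L_0$ which makes $\CC=P\oplus\NN$ an exact complex of sheaves. Then $L_0$ is the component of form degree $0$ of an invariant operator
\[
L''=\begin{pmatrix}A_P''&0\\ \phi&B\end{pmatrix}
\]
of degree $1$ on $\Omega^{0,\bullet}\wo\CC$, which satisfies the Leibniz rule and $L''^2=0$. Moreover, $\mathscr P=(P,A''_P)$ is a $G$-superconnection, and $\HH^j\mathscr P\simeq\HH^{j+1}(\Omega^{0,\bullet}\wo\NN,B)$ equivariantly.
\end{prop}
\begin{proof}
Start with the operator $L''$ equal to $B$ on $\NN$ and to $L_0+\nabla''$ on $P$, where $\nabla''$ is any invariant $(0,1)$-connection preserving the degree. Its square is $\Omega^{0,\bullet}$-linear, vanishes on $\NN$, and has no component of form degree $0$.

Let $R$ be the lowest component of $L''^2$, of form degree $j\ge1$. From $[L'',L''^2]=0$ we get $[L_0,R]=0$. So $R$ is a cocycle of the complex
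\[
\big(\Omega^{0,j}(X,\Hom(\CC/\NN,\CC))^G,\ [L_0,\cdot\,]\big).
\]
This complex is exact. Indeed, $\CC/\NN$ is a bounded complex of vector bundles, $\CC$ is an exact complex of fine sheaves, and $G$ is finite. Write $R=-[L_0,U]$ and replace $L''$ by $L''+U$. The new square has form degree $>j$. After finitely many steps it vanishes.

The filtration by form degree shows that $(\Omega^{0,\bullet}\wo\CC,L'')$ is exact. The last assertion follows from the long exact sequence.
\end{proof}

\begin{prop}\label{Span}
The classes of $G$-superconnections span $K(X,G)$.
\end{prop}
\begin{proof}
Let $\F$ be an equivariant coherent sheaf. Put $\NN=C^\infty_X\otimes_{\OO_X}\F$ and $B=\db$. The sheaf $C^\infty_X$ is flat over $\OO_X$ \cite[Corollary VI.1.12]{Mal}. So $(\Omega^{0,\bullet}\otimes\NN,B)$ is a resolution of $\F$. By the syzygy theorem, $\NN$ has local resolutions of length $\le d=\dim X$ by smooth vector bundles.

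By cutoff functions and compactness, $\NN$ is generated by a finite-dimensional $G$-stable space $\Sigma$ of global sections. If $d>0$, Schanuel's lemma shows that the kernel of $C^\infty_X\otimes\Sigma\to\NN$ has local resolutions of length $\le d-1$. After $d$ such steps the kernel is a vector bundle. We obtain a finite resolution $P$ of $\NN$ by smooth $G$-vector bundles. Place it in negative degrees and apply Proposition \ref{Transfer}. Then $[\F]=-[\mathscr P]$.
\end{proof}

\subsection{The Chern character of the direct image}\label{Direct}
From now on $M=X\times S$, and $G$ acts trivially on $S$. Put
\[
\Phi_X=\ch_g\circ p_!:K(M,G)\to H(S).
\]
Fix an invariant Hermitian metric on $TX$, and set $W=\Lambda(\overline{T^*X})$. For a unitary frame $(w_j)$ of $TX$, put $c(\overline w^j)=\overline w^j\wedge$ and $c(w^j)=-i_{\overline w_j}$. We normalize the Riemannian metric by $c(e)^2=-|e|^2$ for real covectors $e$. Antisymmetrization extends $c$ to an isomorphism $\Lambda(T^*_\C X)\to\End W$. It is multiplicative on forms of type $(0,\bullet)$, and on forms of type $(\bullet,0)$. We let $c$ act as the identity on forms on $S$ and on any further coefficients.

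Let $\E=(D,A'')$ be a $G$-superconnection on $M$, with a metric. Let $\DD$ be the bundle on $S$ with fibre $\Omega^{0,\bullet}(X,D|_{X\times\{s\}})$, with its total grading and its $L^2$ metric. Then $A''$ is an operator $\bA''$ on $\Omega^{0,\bullet}(S,\DD)$. The corresponding complex of sheaves is $p_*\E$, which represents $Rp_*\E$ because $\E$ is fine.

Define $\bA'$ and $\bA=\bA''+\bA'$ as in Section \ref{Super}, using formal adjoints. If $A=d+\Gamma$ in a local unitary frame of $D$, then
\begin{equation}\label{Alocal}
\bA=d^S+\db^X+\db^{X*}+c(\Gamma).
\end{equation}
For each $s\in S$, the curvature $\bA^2$ is thus an operator of the kind considered in Section \ref{Heat}, with coefficients in $\Lambda(T^*_{\C,s}S)\wo\End(W\wo D)$.

\begin{thm}\label{HeatCh}
For every $t>0$, the form $\Trs[ge^{-t\bA^2}]^{(r)}$ is closed, and
\[
\Phi_X[\E]^{(r)}=(2i\pi t)^{-r}\big\{\Trs[ge^{-t\bA^2}]^{(r)}\big\}.
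\]
Consequently $(2i\pi)^r\Phi_X[\E]^{(r)}$ is the class of the coefficient of $t^r$ in the small time expansion of $\Trs[ge^{-t\bA^2}]^{(r)}$.
\end{thm}
\begin{proof}
We will add to $\DD$ a bundle $P$ of finite rank. This changes our operators by smoothing operators of finite rank. Hodge theory still applies, and the heat operators are still smooth families of smoothing operators which satisfy Duhamel's formula \cite[Section 9.5 and the appendix to Chapter 9]{BGV}.

\textbf{Step 1}. We extend the fibrewise differential of $\DD$ to an exact differential $L_0$ on $\CC=P\oplus\DD$, by descending induction from $P=0$. Give $P$ an invariant metric and put $\square=[L_0,L_0^*]$. The complex $\CC_s$ is exact in degree $j$ if and only if $\square_s$ is invertible in that degree. This is an open condition on $s$.

Suppose that $P$ lies in degrees $\ge j$, and that every $\CC_s$ is exact in degrees $>j$. Then $1-L_0^*\square^{-1}L_0$ is a smooth family of projections onto the cocycles of degree $j$. So every such cocycle at a point $s$ extends to a smooth family of cocycles on $S$. The spaces $H^j(\CC_s)$ are finite-dimensional. By openness and compactness, some finite-dimensional $G$-stable space $\Sigma$ of these families spans $H^j(\CC_s)$ for every $s$. Put $P^{j-1}=S\times\Sigma$, and let $L_0$ be the evaluation map on it. The new complex is fibrewise exact in degrees $\ge j$.

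Once $j$ is below the lowest degree of $\DD$, the cocycles of degree $j$ form a subbundle of $P^j$. We then take this subbundle as $P^{j-1}$, and stop. Now $\square$ is invertible in all degrees, and $L_0^*\square^{-1}$ contracts the complex of sheaves of smooth sections. Proposition \ref{Transfer}, applied on $S$ with $B=\bA''$, gives $L''$ and $\mathscr P$ such that
\begin{equation}\label{Pclass}
[\mathscr P]=-p_![\E].
\end{equation}

\textbf{Step 2}. Let $J$ be either the degree operator of $\CC$ or the projection onto $\DD$. For $u>0$, let $L_u''=u^JL''u^{-J}$, and let $L_u'$ be its adjoint. Put
\[
F_u=[L_u'',L_u'],\qquad \alpha_u=\Trs[ge^{-F_u}].
\]
The component of $F_u$ of type $(a,b)$ changes the degree in $\CC$ by $a-b$. So $\alpha_u$ is a sum of forms of type $(r,r)$. The operators $L''_u$ and $L_u'$ commute with $g$ and $F_u$, and under the supertrace their brackets become $\db$ and $\partial$. Hence $\alpha_u$ is closed. Since $F_u$ is conjugate to $[L_1'',u^{-2J}L_1'u^{2J}]$, we also have
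\[
u\frac{\partial\alpha_u}{\partial u}=-2\Trs\big[g[L_u'',[L_u',J]]e^{-F_u}\big]=-2\db\partial\Trs[gJe^{-F_u}].
\]
Thus $\{\alpha_u\}$ does not depend on $u$.

\textbf{Step 3}. Take for $J$ the degree operator. The components of $L''_u$ and $L_u'$ of form degree $j$ are then proportional to $u^{1-j}$. So, with $t=u^2$,
\[
\alpha_u^{(r)}=t^{-r}\Trs[ge^{-tF_1}]^{(r)}.
\]
The same computation on $\DD$ shows that $t^{-r}\Trs[ge^{-t\bA^2}]^{(r)}$ is closed and that its class does not depend on $t$.

We have $\square\ge\epsilon>0$ on $S$, and $e^{-F_1}-e^{-\square}$ is bounded and has positive form degree. For integers $t\to\infty$, this gives $\|e^{-tF_1}\|=O(t^{2\dim S}e^{-\epsilon t})$. Splitting off one factor $e^{-F_1}$ gives the same bound in trace norm. Therefore $\{\alpha_1\}=0$.

Now take for $J$ the projection onto $\DD$. Then $L_u''$ is obtained by replacing $\phi$ with $u\phi$. Letting $u\to0$, we find
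\[
0=\{\alpha_1\}=\big\{\Trs[ge^{-A_P^2}]\big\}+\big\{\Trs[ge^{-\bA^2}]\big\}.
\]
The theorem follows from \eqref{chform} and \eqref{Pclass}.
\end{proof}

\section{Nilpotence and localization}\label{SecLoc}
This section localizes $\Phi_X$ on the fixed points. In Section \ref{SubNil}, we deduce a nilpotence property from (H1). In Section \ref{SubLoc}, we turn it into a fixed point formula.

\subsection{A nilpotence theorem}\label{SubNil}
Let $I(M,G)\subset K(M,G)$ be the ideal of classes $\xi$ such that $\rk_g(\xi)$ vanishes identically on $M_g$.

\begin{thm}\label{Nil}
There is an integer $\ell$ such that $\Phi_X$ vanishes on $I(M,G)^\ell$.
\end{thm}
\begin{proof}
Let $\E_1,\dots,\E_\ell$ be $G$-superconnections with metrics, and let $\E$ be their tensor product. By Theorem \ref{HeatCh} and (H1), the class $(2i\pi)^r\Phi_X[\E]^{(r)}$ is represented by $\int_{X_g}\Trs[g\Pi_x]^{(r)}dx$.

Near $(x,s)\in M_g$, trivialize $W$ and each $D_\nu$ by radial parallel transport for invariant unitary connections, so that $g$ is constant. In \eqref{Alocal} we then have $\Gamma=\Gamma_1+\dots+\Gamma_\ell$. The term $\Gamma_\nu$ depends only on $\E_\nu$, and acts as the identity on $D_\mu$ for $\mu\neq\nu$.

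The coefficients of $\bA^2$ have degree $\le2$ in $c(\Gamma)$ and its first derivatives. By (H1), $\Pi_x$ is a noncommutative polynomial in the derivatives of $c(\Gamma)$, with coefficients in $\Lambda(T^*_{\C,s}S)\wo\End W_x$. This polynomial does not depend on $\ell$ or on the $\E_\nu$, and its degree is bounded uniformly in $x$ and in $r\le\dim S$. Choose $\ell$ larger than this bound.

When we expand $\Pi_x$, each monomial involves the $\Gamma_\nu$ only for $\nu$ in some proper subset $J$ of $\{1,\dots,\ell\}$. On each of the other factors, the supertrace is $\Trs[g|_{D_\nu}]$. Hence, at $(x,s)$,
\begin{equation}\label{Multi}
\Trs[g\Pi_x]=\sum_{J\subsetneq\{1,\dots,\ell\}}\beta_J\prod_{\nu\notin J}\rk_g[\E_\nu],
\end{equation}
where $\beta_J$ depends only on the $\E_\nu$ with $\nu\in J$.

Let $\xi_1,\dots,\xi_\ell\in I(M,G)$. By Proposition \ref{Span}, each $\xi_\nu$ is a linear combination of classes of superconnections. Take the corresponding multilinear combination of \eqref{Multi}. The term indexed by $J$ now contains a factor $\rk_g(\xi_\nu)=0$. So $\Phi_X(\xi_1\cdots\xi_\ell)$ is represented by the zero form.
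\end{proof}

\subsection{The localization formula}\label{SubLoc}
Let $\widehat K(M,G)$ be the $I(M,G)$-adic completion of $K(M,G)$. By Theorem \ref{Nil}, $\Phi_X$ extends to it. So does $\ch_g$, and so does $\tr_g$ when the action is trivial.

Let $i:M_g=X_g\times S\to M$ be the inclusion, with normal bundle $N$. Put
\[
\lambda=\lambda_{-1}N^*,\qquad \kappa=\det(1-g|_{N^*})^{-1}=\rk_g(\lambda)^{-1}.
\]
The function $\kappa$ is locally constant, so it is an element of $K(M_g,G)$. Since $1-\kappa\lambda$ lies in $I(M_g,G)$, the class $\lambda$ has the inverse $\kappa\sum_{j\ge0}(1-\kappa\lambda)^j$ in $\widehat K(M_g,G)$.

\begin{thm}\label{Loc}
For $\xi\in K(M,G)$, we have $\Phi_X(\xi)=\Phi_{X_g}(\lambda^{-1}i^!\xi)$.
\end{thm}
\begin{proof}
Put $e=i_!\kappa$. Proposition \ref{Excess}, applied to each component of $M_g$, gives $i^!e=\kappa\lambda$. Hence $1-e\in I(M,G)$. For large $\ell$, Theorem \ref{Nil} and the projection formula give
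\[
\Phi_X(\xi)=\Phi_X\big(\xi-(1-e)^\ell\xi\big)=\Phi_X\Big(e\sum_{j<\ell}(1-e)^j\xi\Big)=\Phi_{X_g}\Big(\kappa\sum_{j<\ell}(1-\kappa\lambda)^j\,i^!\xi\Big).
\]
Let $\ell\to\infty$.
\end{proof}

\section{Large cyclic tensor powers}\label{SecLead}
This section contains the only explicit computation with heat coefficients. Section \ref{LeadState} states the result. Section \ref{Filt} introduces a filtered algebra, in which Section \ref{Lich} finds the leading term of a heat coefficient. Section \ref{LeadProof} takes its supertrace.

\subsection{The main result of this section}\label{LeadState}
Let $X$ and $S$ be connected, with no group action, and let $n=\dim X$. Write $\Phi=\ch\circ p_!$. Let $\E=(D,A'')$ be a superconnection on $M$, with a metric.

The cyclic permutation $\sigma$ of the factors makes $\E^{\otimes k}$ a $\Z/k$-superconnection, for the trivial action on $M$. Put
\[
\psi^k\E=\tr_\sigma[\E^{\otimes k}]\in K(M).
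\]
Clearly $\psi^k(\E\otimes\E')=\psi^k\E\cdot\psi^k\E'$. We will not need any additivity of $\psi^k$. We will use the elementary identity
\begin{equation}\label{Cyc}
\Trs[\sigma(b_1\otimes\dots\otimes b_k)]=\Trs[b_k\cdots b_1].
\end{equation}
It holds for even endomorphisms with coefficients in an exterior algebra, and up to sign for homogeneous ones.

\begin{thm}\label{Lead}
For every holomorphic vector bundle $V$ on $X$ and every $r$,
\[
\lim_{k\to\infty}k^{-n-r}\,\Phi(\psi^k\E\cdot V)^{(r)}=\rk(V)\,\big(p_*\ch[\E]\big)^{(r)}.
\]
\end{thm}
The proof is given in Section \ref{LeadProof}. We set $m=n+r$.

\subsection{A filtered algebra}\label{Filt}
Put $c^a=c(e^a)$. There are an even connection $\nabla^W$, compatible with $c$ and with the Levi-Civita connection, and a $3$-form $T$ on $X$ such that
\begin{equation}\label{Dirac}
\db^X+\db^{X*}=\sum_ac^a\nabla^W_{e_a}+c(T).
\end{equation}
See \cite[Theorem 2.2]{B89} or \cite[Theorem 1.4.5]{MM}. Only the degree of $T$ matters here. The curvature of $\nabla^W$ takes values in $c(\Lambda^{\le2})$. Also, by \cite[Proposition 3.21]{BGV}, for a form $\alpha$ on $X$,
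\begin{equation}\label{Berezin}
(4\pi)^{-n}\Trs[c(\alpha)]\,dx=(2i\pi)^{-n}\alpha^{(n)}.
\end{equation}

For $u>0$, conjugate $A''$ by the map equal to $u^j$ on $D^j$, and keep the metric. This gives a superconnection $\E_u\simeq\E$, for which
\[
A_u=\nabla^D+C_u,\qquad C_u=\sum_{j\ne1}u^{1-j}(v_j+v_j^*).
\]
Its curvature is
\begin{equation}\label{Ru}
R_u=R^D+\nabla^DC_u+\tfrac12[C_u,C_u],
\end{equation}
where $R^D$ is the curvature of $\nabla^D$. The component of $R_u$ of form degree $j$ is proportional to $u^{2-j}$. Give $V$ a Hermitian metric and its Chern connection, with curvature $R^V$.

To treat all $k$ at once, consider the bundle of Lie superalgebras $\mathfrak g=\End D\oplus\End V$ and its enveloping algebra $U(\mathfrak g)$. On $M$, put
\[
\cA=\C[u,u^{-1}]\otimes\Lambda(T^*_\C S)\wo\End W\wo U(\mathfrak g).
\]
Let $\rho_k$ be the action of $\cA$ on $\Lambda(T^*_\C S)\wo W\wo D^{\otimes k}\otimes V$ in which $b\in\End D$ acts by $\sum_\nu1\otimes\dots\otimes b\otimes\dots\otimes1$. It is compatible with the connections $\nabla$ induced by those of $W$, $D$ and $V$.

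We give weights to the generators of $\cA$:
\[
\begin{array}{c|cccc}
\text{generator}&u^{\pm1}&T^*_\C S&c^a&\mathfrak g\\ \hline
\text{weight}&\pm1&1&1&2
\end{array}
\]
Let $\cA_j$ be the span of the monomials of weight $\le j$. By a section of $\cA$ we mean locally a finite sum of monomials with smooth coefficients. The connection $\nabla$ preserves the filtration. The only nonzero brackets of generators are $[c^a,c^b]=-2\delta^{ab}$ and the bracket of $\mathfrak g$. Therefore
\begin{equation}\label{Comm}
\cA_i\cA_j\subset\cA_{i+j},\qquad[\cA_i,\cA_j]\subset\cA_{i+j-2}.
\end{equation}
The weights are chosen so that
\[
Q:=c(C_u+T)\in\cA_3,\qquad c(R_u)\in\cA_4.
\]

\subsection{The leading term of the heat coefficient}\label{Lich}
Let $\bA_k$ be the operator $\bA$ attached to $\E_u^{\otimes k}\otimes V$. By \eqref{Alocal} and \eqref{Dirac},
\[
\bA_k=\bA^0+\rho_k(Q),\qquad \bA^0=\nabla^S+\sum_ac^a\nabla_a,
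\]
where $\nabla^S$ is the covariant exterior derivative along $S$. The next statement is a coarse form of the Lichnerowicz formulas of \cite{B89} and \cite[Section 10]{BSW}.

\begin{prop}\label{Pot}
There are sections $\omega_a$ of $\cA_2$ and $\cV$ of $\cA_4$, independent of $k$, such that
\[
\bA_k^2=-\sum_a\big(\nabla_a+\rho_k(\omega_a)\big)^2+\rho_k(\cV),\qquad
\cV\equiv c(R_u)+c(R^V+dT)\pmod{\cA_3}.
\]
\end{prop}
\begin{proof}
We omit $\rho_k$, and compute at a point where the covariant derivatives of the $e_a$ vanish. Put $\omega_a=-\frac12[c^a,Q]\in\cA_2$. Since $M$ is a product, the classical Lichnerowicz formula \cite[Theorem 3.52]{BGV} gives
\[
(\bA^0)^2=-\sum_a\nabla_a^2+c(R^D+R^V)+c(\eta),
\]
where $\eta$ is a form of degree $\le2$ on $X$ which depends only on the metric. As $Q$ is odd,
\[
[\bA^0,Q]=\nabla^SQ+\sum_a\big(c^a(\nabla_aQ)-2\omega_a\nabla_a\big).
\]
Completing the square, we obtain the formula for $\bA_k^2$, with
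\begin{align*}
\cV={}&c(R^D+R^V)+\Big(c(\eta)+\sum_a\nabla_a\omega_a\Big)\\
&+\Big(\nabla^SQ+\sum_ac^a(\nabla_aQ)\Big)+\Big(Q^2+\sum_a\omega_a^2\Big).
\end{align*}
The first large parenthesis lies in $\cA_2$. The second is $c(\nabla^DC_u+dT)$ modulo $\cA_3$, because the Levi-Civita connection has no torsion. The third lies in $\cA_4$ by \eqref{Comm}, since $Q^2=\frac12[Q,Q]$. It remains to compute it modulo $\cA_3$.

By the Poincar\'e-Birkhoff-Witt theorem, the graded algebra of $\cA$ is the supercommutative algebra $\C[u,u^{-1}]\otimes\Lambda(T^*_\C M)\wo\mathrm{Sym}(\mathfrak g)$. The supercommutator induces on it a Poisson bracket of weight $-2$. This bracket is a derivation in each variable, so it is determined by its values on the generators. Let $q=C_u+T$ be the symbol of $Q$. Then the symbol of $\omega_a$ is $i_{e_a}q$, and the symbol of $\frac12[Q,Q]$ is
\[
-\sum_a(i_{e_a}q)^2+\tfrac12[C_u,C_u].
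\]
Here the first term comes from $[c^a,c^b]=-2\delta^{ab}$, and the second from the bracket of $\mathfrak g$. The first term cancels the symbol of $\sum_a\omega_a^2$. So the third parenthesis is $c(\frac12[C_u,C_u])$ modulo $\cA_3$. We conclude by \eqref{Ru}.
\end{proof}

\begin{prop}\label{Coef}
There is a section $\Theta$ of $\cA_{4m}$, independent of $k$, such that the coefficient $\Theta_m(x,x)$ of $\bA_k^2$ is $\rho_k(\Theta)$, and
\[
\Theta\equiv\frac{(-1)^m}{m!}\big(c(R_u)+c(R^V+dT)\big)^m\pmod{\cA_{4m-1}}.
\]
\end{prop}
\begin{proof}
By \eqref{Comm}, the covariant derivatives $\nabla_a+[\omega_a,\cdot\,]$ preserve the filtration. For the same reason, the components of the curvature of $\nabla+\rho_k(\omega)$ along $X$ are the images of fixed sections of $\cA_2$. Define $\Theta$ by evaluating the polynomial of (H2) in $\cA$.

Every monomial of this polynomial has at most $m$ factors. A factor lies in $\cA_4$ if it is a covariant derivative of $\cV$, and in $\cA_2$ otherwise. A monomial with exactly $m$ factors contains no derivative. So every monomial other than $\cV^m$ lies in $\cA_{4m-2}$. Now apply Proposition \ref{Pot}.
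\end{proof}

\subsection{The proof of Theorem \ref{Lead}}\label{LeadProof}
For a section $a$ of $\cA$, the supertrace $\Trs[\sigma\rho_k(a)]$ over $W\wo D^{\otimes k}\otimes V$ is a Laurent polynomial in $u$ with values in $\Lambda(T^*_\C S)$. Let $\mathsf T_k(a)$ be the coefficient of $u^0$ in its component of type $(r,r)$.

Apply Theorem \ref{HeatCh} to the $\Z/k$-superconnection $\E_u^{\otimes k}\otimes V$. Its class in $K$-theory does not depend on $u$, so we may keep only the coefficient of $u^0$. Since $m=n+r$, we get
\begin{equation}\label{Rep}
\Phi(\psi^k\E\cdot V)^{(r)}=(2i\pi)^{-r}(4\pi)^{-n}\Big\{\int_X\mathsf T_k(\Theta)\,dx\Big\}.
\end{equation}

Let $a$ be a monomial with $j$ factors in $\End D$. We make two observations.
\begin{enumerate}
\item[(a)] We have $\mathsf T_k(a)=O(k^j)$. Indeed, $\rho_k(a)$ is a sum of $k^j$ terms. By \eqref{Cyc}, the supertrace over $D^{\otimes k}$ of $\sigma$ times such a term is, up to sign, the supertrace over $D$ of the product of these $j$ factors in some order.
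\item[(b)] If $\mathsf T_k(a)\ne0$, then $a$ has weight at least $2m+2j$. Indeed, $a$ must have exponent $0$ in $u$ and $2r$ factors in $T^*_\C S$. By \eqref{Berezin}, it must also have at least $2n$ Clifford factors.
\end{enumerate}
Hence $\mathsf T_k$ is $O(k^{m-1})$ on any fixed section of $\cA_{4m-1}$, uniformly on $M$.

Expand the power in Proposition \ref{Coef}. A term that contains $c(R^V+dT)$ has at most $m-1$ factors in $\End D$, so it also contributes $O(k^{m-1})$. The remaining term $c(R_u)^m$ equals $c(R_u^m)$ modulo $\cA_{4m-1}$, the last power being taken in $\Lambda(T^*_\C M)\wo U(\mathfrak g)$. As $R_u$ is even, \eqref{Cyc} gives the identity of forms on $M$
\[
\Trs^{D^{\otimes k}}\big[\sigma\rho_k(R_u)^m\big]=k^m\Trs^D[R_u^m].
\]
Its component of degree $2m$ does not depend on $u$. So \eqref{Berezin} and \eqref{Rep} yield
\[
\lim_{k\to\infty}k^{-m}\Phi(\psi^k\E\cdot V)^{(r)}=\rk(V)\Big\{\int_X\gamma\Big\},\qquad
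\gamma=\frac{(2i\pi)^{-m}}{m!}\Trs\big[(-A^2)^m\big]^{(m)}.
\]
Finally, for every $u>0$, the class $\ch[\E]^{(m)}$ is represented by
\[
(2i\pi)^{-m}\Trs[e^{-R_u}]^{(m)}=(2i\pi)^{-m}\sum_{j\ge0}\frac{u^{2j-2m}}{j!}\Trs\big[(-A^2)^j\big]^{(m)}.
\]
It is therefore represented by the coefficient of $u^0$, which is $\gamma$. \qed

\section{Adams operations and Riemann-Roch-Grothendieck}\label{SecRRG}
This section proves Theorem \ref{Proj}. In Section \ref{Nori}, we apply the localization formula to $X^k$. In Section \ref{Triv}, we let $k\to\infty$ and settle the case of the trivial group. In Section \ref{Final}, we return to a general group.

\subsection{An Adams-Riemann-Roch formula}\label{Nori}
We keep the assumptions of Section \ref{LeadState}. Let $\mathcal R$ be the ring of complex symmetric polynomials in $y_1,\dots,y_n$. It is the complexified ring of characters of polynomial representations of $\mathrm{GL}_n(\C)$. Applying such a representation to $T^*X$ gives a holomorphic vector bundle, and this defines a ring morphism $\mathcal R\to K(M)$. We use one letter for a representation, its character and its bundle. By Chern-Weil theory, the Chern character of an element of $\mathcal R$ is found by putting $y_j=e^{-x_j}$, where the $x_j$ are the Chern roots of $TX$.

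For a representation $U$, \eqref{Cyc} shows that $\psi^kU$ is the image of $U(y_1^k,\dots,y_n^k)$. We write $\psi^k$ also for this substitution on $\mathcal R$. Put
\[
\theta_k=\prod_{j=1}^n\frac{1-y_j^k}{1-y_j}\in\mathcal R.
\]
Its rank is $k^n$, so it is invertible in $\widehat K(M)$.

\begin{prop}\label{ARR}
For every $k\ge1$, we have $k^r\Phi[\E]^{(r)}=\Phi(\theta_k^{-1}\psi^k\E)^{(r)}$.
\end{prop}
\begin{proof}
Let $\sigma$ permute cyclically the factors of $X^k$. Let $\E^{\boxtimes k}$ be the tensor product of the $k$ pullbacks of $\E$ to $X^k\times S$. It is a $\Z/k$-superconnection. For the product metrics, its bundle $\DD$ is the completed $k$-th tensor power of that of $\E$, with the tensor product superconnection. So its heat operator at time $1$ is $(e^{-\bA^2})^{\otimes k}$. The identity \eqref{Cyc} extends by continuity to trace class operators, and gives
\[
\Trs\big[\sigma(e^{-\bA^2})^{\otimes k}\big]=\Trs\big[e^{-k\bA^2}\big].
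\]
We use Theorem \ref{HeatCh} with $t=1$ on the left and $t=k$ on the right. Taking $g=\sigma$ on $X^k$, we find
\[
\Phi_{X^k}[\E^{\boxtimes k}]^{(r)}=k^r\Phi[\E]^{(r)}.
\]

Now apply Theorem \ref{Loc} to the left-hand side. The fixed point set of $\sigma$ is the diagonal copy of $X$, and $\E^{\boxtimes k}$ restricts to $\E^{\otimes k}$. The conormal bundle has one eigenbundle $T^*X$ for each $k$-th root of unity $\zeta\neq1$. Hence $\tr_\sigma\lambda=\prod_j\prod_{\zeta\ne1}(1-\zeta y_j)=\theta_k$, and the result follows.
\end{proof}

\subsection{The case of the trivial group}\label{Triv}
\begin{thm}\label{NonEq}
For $\xi\in K(X\times S)$, we have $\ch(p_!\xi)=p_*[\Td(TX)\ch(\xi)]$.
\end{thm}
\begin{proof}
We may assume that $X$ and $S$ are connected and, by Proposition \ref{Span}, that $\xi=[\E]$. Let $\mathfrak m\subset\mathcal R$ be the ideal of polynomials that vanish at $(1,\dots,1)$. Its image in $K(M)$ consists of classes of rank zero. By Theorem \ref{Nil} for the trivial group, we can fix $\ell>n$ such that $\Phi$ vanishes on $\mathfrak m^\ell K(M)$. This integer does not depend on $k$.

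The ideal $\mathfrak m$ is generated by the elementary symmetric functions of the $y_j-1$. So the $\mathfrak m$-adic completion of $\mathcal R$ is the ring of symmetric power series in the $x_j=-\log y_j$. The map $\psi^k$ preserves $\mathfrak m$, and acts on the completion by $x_j\mapsto kx_j$. The Todd series satisfies
\begin{equation}\label{ToddId}
\tau=\prod_j\frac{x_j}{1-e^{-x_j}},\qquad \theta_k^{-1}=k^{-n}\,\psi^k(\tau)\,\tau^{-1}.
\end{equation}
Choose finitely many representations $U_\alpha,V_\beta$ and numbers $a_\alpha,b_\beta$ such that
\[
\tau\equiv\sum_\alpha a_\alpha U_\alpha,\qquad\tau^{-1}\equiv\sum_\beta b_\beta V_\beta\pmod{\mathfrak m^\ell}.
\]
Since $\ell>n$, we have $\sum a_\alpha\ch U_\alpha=\Td(TX)$ and $\sum b_\beta\rk V_\beta=1$. Proposition \ref{ARR} and \eqref{ToddId} show that, for every $k$,
\[
\Phi[\E]^{(r)}=\sum_{\alpha,\beta}a_\alpha b_\beta\,k^{-n-r}\,\Phi\big(\psi^k(\E\otimes U_\alpha)\cdot V_\beta\big)^{(r)}.
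\]
Let $k\to\infty$ in this finite sum. By Theorem \ref{Lead},
\[
\Phi[\E]=\sum_{\alpha,\beta}a_\alpha b_\beta\rk(V_\beta)\,p_*\ch[\E\otimes U_\alpha]=p_*\big[\Td(TX)\ch[\E]\big].\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{Proj}}\label{Final}
Let $\xi\in K(M,G)$. By Theorem \ref{Loc}, $\Phi_X(\xi)=\Phi_{X_g}(\lambda^{-1}i^!\xi)$. The group acts trivially on $X_g\times S$, so Theorem \ref{NonEq} applies to each eigensheaf there. Both sides of the resulting formula extend to $\widehat K(M_g,G)$. Using \eqref{Todd}, we obtain
\[
\ch_g(p_!\xi)=p_*\big[\Td(TX_g)\ch_g(\lambda)^{-1}\ch_g(\xi)\big]=p_*\big[\Td_g(TX)\ch_g(\xi)\big].
\]
This proves Theorem \ref{Proj} and, by Section \ref{Red}, Theorem \ref{Main}. \qed

\end{document}
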